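\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}\,}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\fr}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The Expected Bit Cost of Quickselect at Every Rank}

\vspace{4ex}
{\sl ABSTRACT}
\end{center}

Let $\mu(m,n)$ be the expected number of bit comparisons that {\tt Quickselect}
makes in finding the $m$-th smallest of $n$ independent uniform keys. Fill and
Nakama determined $\mu(1,n)$ up to a bounded remainder. For general quantiles,
later work gave the linear term with a remainder $O(n^{1-\delta})$. We determine
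$\mu(m,n)$ up to a remainder that is bounded uniformly over all $1\le m\le n$.
Explicit expansions follow for every fixed rank and for the median, where the
second term is $\sqrt{n/(2\pi)}\,\lg n$. At other quantiles the second term
depends on the runs in the binary expansion of the quantile. For keys emitted by
general sources, we find the optimal range of the exponent $\delta$.

\bigskip
{\small
\noindent{\em AMS subject classifications.} Primary 68W40; secondary 68P10, 60C05.

\medskip
\noindent{\em Key words and phrases.} {\tt Quickselect}, bit comparisons, symbol
comparisons, uniform asymptotics, median, Takagi function.

\medskip
\noindent{\em } }

\section{Introduction and Summary}

The cost of a selection algorithm can be counted in comparisons of keys or, when
the keys are strings, in comparisons of symbols. Hoare's {\tt Quickselect}
\cite{h} finds the key of rank $m$ among $n$ by comparing a random pivot with all
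the other keys and then continuing on the side that contains the target. Its mean
number of key comparisons is known for every rank. With $m':=n+1-m$ and $H_n$ the
$n$-th harmonic number, Knuth \cite{k} showed that this mean is
\begin{equation}\label{knuth}
2\,[\,n+3+(n+1)H_n-(m+2)H_m-(m'+2)H_{m'}\,].
\end{equation}

Now let the keys be independent and uniform on $(0,1)$, and let two keys be
compared bit by bit until they differ. Fill and Janson \cite{fj} introduced this
model for {\tt Quicksort}. Write $\mu(m,n)$ for the mean number of bit
comparisons made by {\tt Quickselect}. The main theorem of Fill and Nakama
\cite{fn} gives an exact formula for $m=1$ and the expansion
\begin{equation}\label{FN}
\mu(1,n)=cn-\frac{(\ln n)^2}{\ln2}-\Big(\frac{2}{\ln 2}+1\Big)\ln n+O(1),
\qquad c\doteq5.27938 .
\end{equation}
They also treated a uniformly random rank, and left the other ranks open. Grabner
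and Prodinger \cite{gp} found a real series for $c$.

Vall\'ee, Cl\'ement, Fill, and Flajolet \cite{vcff} reached general quantiles and
general sources of symbols; see also \cite{cfnv} and the summary in
\cite[Section~2.2]{fn2}. They proved that for a tame source the mean cost at the
quantile $\alpha$ is
\begin{equation}\label{VCFF}
\rho(\alpha)\,n+O(n^{1-\delta})\quad\text{for some }\delta>0,
\end{equation}
with an explicit function $\rho$, recalled in Section~\ref{prelim}, whose plots
look fractal. Subsequent work has concerned limit laws \cite{fn2} and
fluctuations about a random centering \cite{fm,in}. We know of no earlier
second-order term for the mean at a quantile $0<\alpha<1$.

Our main result extends \eqref{FN}, with the same precision, to all ranks at once.
We write $\lg$ for the binary logarithm and $\gamma$ for Euler's constant. For
real $z$ let $\fr z:=z-\lceil z\rceil+1\in(0,1]$. For $z>0$ put
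\begin{gather*}
w(z):=z-z\ln z+\sum_{j=1}^{\lceil z\rceil-1}\ln(\fr z+j),\qquad
\eta(z):=\sum_{j=1}^{\lceil z\rceil-1}\frac1{\fr z+j}-\ln z-\ln\fr z,\\
\omega(z):=2\sum_{k\ge0}2^{-k}w(2^kz),
\end{gather*}
and let $w(0):=\omega(0):=0$. Let $B_{a,b}$ denote a Beta$(a,b)$ random variable,
with $B_{a,0}:=1$ and $B_{0,b}:=0$.

\begin{theorem}\label{main}
Uniformly for $n\ge2$ and $1\le m\le n$,
\[
\mu(m,n)=G(m,n)+G(m',n)-\frac{4}{\ln2}(\ln n)^2
-\Big(4+\frac{8\gamma-4}{\ln2}\Big)\ln n+O(1),
\]
where
\[
G(m,n):=n\,\E\omega(B_{m,n-m})
+2\sum_{k=0}^{\lfloor\lg n\rfloor}\E\eta(2^kB_{m+1,n-m}).
\]
\end{theorem}

The proof, in Section~\ref{secmain}, starts from an exact formula for each bit
position and uses no complex analysis. We shall see that
$\rho(\alpha)=\omega(\alpha)+\omega(1-\alpha)$ and $c=\omega(1)$. The Beta
variables cannot be replaced by their means, because $\rho$ is the sum of a smooth
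function on $(0,1)$ and the Takagi-type function
\[
\tau(x):=2\sum_{k\ge0}2^{-k}\varphi(2^kx).
\]
Here $\varphi$ is the continuous function of period $1$ that equals
$\ln\frac{\sin\pi x}{\pi x(1-x)}$ on $(0,1)$. In Section~\ref{secexpl} we
evaluate the Beta averages and obtain the following. Throughout, $Z$ is standard
normal.

\begin{theorem}\label{expl}
\begin{enumerate}
\item[$(i)$] For each fixed $m\ge1$,
\[
\mu(m,n)=cn+\frac{m-2}{\ln2}(\ln n)^2
+\Big(m-2+\frac{4m-2(m+2)H_m}{\ln2}\Big)\ln n+O(1).
\]
\item[$(ii)$] Fix $0<\alpha<1$, let $|m-\alpha n|\le1$, and put
$\sigma:=\sqrt{\alpha(1-\alpha)/n}$. Then
\begin{equation}\label{quant}
\mu(m,n)=\rho(\alpha)n+n\,[\E\tau(\alpha+\sigma Z)-\tau(\alpha)]+O(\log^2n).
\end{equation}
The difference $\mu(m,n)-\rho(\alpha)n$ is $O(\sqrt n)$ if and only if the runs of
equal binary digits of $\alpha$ have bounded length. For almost every $\alpha$,
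\[
\limsup_{n\to\infty}\frac{\mu(m,n)-\rho(\alpha)n}{\sqrt n\,\lg\lg n}
=\sqrt{\frac{8\alpha(1-\alpha)}{\pi}} .
\]
\item[$(iii)$] If $|m-n/2|\le1$, then
\begin{align*}
\mu(m,n)={}&(c+2+2\ln2)\,n+\frac{\sqrt n\,\lg n}{\sqrt{2\pi}}+\sqrt n\,P(\log_4n)\\
&-\frac{15}{4\ln2}(\ln n)^2+\Big(\frac{9(1-\gamma)}{2\ln2}-3\Big)\ln n+O(1),
\end{align*}
where $P$ is the continuous function of period $1$ given by
\[
P(x):=\lim_{N\to\infty}\Big[\sum_{k\ge-N}2^{x-k}\,\E\varphi(2^{k-x}Z)
-\sqrt{2/\pi}\,(x+N)\Big].
\]
\end{enumerate}
\end{theorem}

The case $m=1$ of part (i) is \eqref{FN}. Our last result, proved in
Section~\ref{secgen}, sharpens \eqref{VCFF} for general sources. In it $\mu(m,n)$
counts symbol comparisons, and $\pi_k$ is the largest probability of a prefix of
length $k$.

\begin{theorem}\label{gen}
There is an absolute constant $C$ with the following property. For every source
with $\sum_k\pi_k\ln(e/\pi_k)<\infty$, all $n\ge2$, all $1\le m\le n$, and all
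$\alpha\in[0,1]$ with $|m-\alpha n|\le1$,
\[
|\mu(m,n)-\rho(\alpha)n|\le C\sum_{k\ge0}\min\{\sqrt n,\ n\pi_k\ln(e/\pi_k)\}.
\]
The right side is $O(\sqrt n\log n)$ if $\pi_k$ decays geometrically. It is
$O(n^{(\beta+1)/(2\beta)}(\log n)^{1/\beta})$ if $\pi_k=O(k^{-\beta})$ with
$\beta>1$. For each $\beta>1$ there is a source with $\pi_k=O(k^{-\beta})$ for which
the left side, at $\alpha=1/2$, is $\Omega(n^{(\beta+1)/(2\beta)})$.
\end{theorem}

The geometric case includes all nondegenerate memoryless sources, and
Theorem~\ref{expl}(iii) shows that its bound is attained. For the class
$\pi_k=O(k^{-\beta})$, the supremum of the exponents admissible in \eqref{VCFF} is
exactly $(\beta-1)/(2\beta)$. We have not compared this value with the particular
exponents obtained in \cite{vcff,cfnv}; by the lower bound, those cannot be larger.

\section{Preliminaries}\label{prelim}

Let $U_{(1)}<\dots<U_{(n)}$ be the ordered keys. The keys of ranks $i<j$ are
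compared exactly when one of them is the first pivot among the ranks from
$i\wedge m$ to $j\vee m$. This event is independent of the values of the keys, and
its probability is $2/D_{ij}$, where
\[
D_{ij}:=(j\vee m)-(i\wedge m)+1 .
\]
We also write $r_i:=|i-m|+1$.

As in \cite{vcff}, we split the cost according to common prefixes. Let $\cP$ be a
partition of $(0,1)$, up to a null set, into intervals called \emph{cells}. The
mean number of comparisons within cells is
\begin{equation}\label{T}
T(\cP):=\E\sum_{i<j}\frac{2}{D_{ij}}\,
\one\{U_{(i)},U_{(j)}\text{ lie in one cell of }\cP\}.
\end{equation}
A comparison reads bit $k+1$ exactly when the two keys share their first $k$ bits.
Hence
\[
\mu(m,n)=\sum_{k\ge0}T_k,\qquad T_k:=T(\cP_k),
\]
where $\cP_k$ consists of the dyadic intervals of length $2^{-k}$. A general source
can be realized as a monotone function of a uniform variable
\cite[Section~2.1]{fn2}. The same formula then holds, with the cells of $\cP_k$
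corresponding to the prefixes of length $k$; the longest of them has length $\pi_k$.

The function in \eqref{VCFF} is $\rho(\alpha)=\sum_k\rho(\cP_k,\alpha)$, where
\begin{equation}\label{rho}
\rho(\cP,\alpha):=\sum_{(a,b)\in\cP}\ \iint_{a<s<t<b}
\frac{2\,ds\,dt}{(t\vee\alpha)-(s\wedge\alpha)}
=2\int_0^1\ln\frac{d(u)}{|u-\alpha|}\,du
\end{equation}
and $d(u):=(b-\alpha)^++(\alpha-a)^+$ for $u$ in the cell $(a,b)$. The second
equality holds cell by cell. For a cell on one side of $\alpha$, integrate out the
variable farther from $\alpha$. For the cell $(\alpha-x,\alpha+y)$ with $x,y>0$,
both sides equal $2[x+y+(x+y)\ln(x+y)-x\ln x-y\ln y]$. If all cells have length $p$,
the last integral in \eqref{rho} is $p\,[w(\alpha/p)+w((1-\alpha)/p)]$. Thus
$\rho(\alpha)=\omega(\alpha)+\omega(1-\alpha)$ for uniform bits.

Let $\psi:=\Gamma'/\Gamma$, and define
\[
S(z):=\ln\Gamma(z+1)-z\ln z+z,\quad \theta(z):=-\ln\Gamma(1+\fr z),\quad
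\eta_0(z):=-\psi(1+\fr z)-\ln\fr z .
\]
Then
\begin{equation}\label{split}
w=S+\theta,\qquad \eta=S'+\eta_0,\qquad \theta(z)+\theta(-z)=\varphi(z),
\end{equation}
the last by the reflection formula. The functions $\theta$ and $\eta_0$ have period
$1$, $\theta$ is Lipschitz, and $\int_0^1\eta_0=1$. Standard bounds for $\Gamma$,
$\psi$, and $\psi'$ give, for $z>0$,
\begin{equation}\label{S}
S(z)=\tfrac12\ln(1+z)+O(1),\qquad 0<S'(z)<1/z,\qquad |S''(z)|<1/z^2 .
\end{equation}
Since $\eta(z)=-2\ln z$ on $(0,1]$, it follows that
\begin{equation}\label{etabd}
\eta(z)=O(1+|\ln\fr z|)\qquad(z>0).
\end{equation}

Finally, put $V:=B_{m,n-m}$ and $L:=B_{m+1,n-m}$. Thus $L$ has the law of
$U_{(m+1)}$, where $U_{(n+1)}:=1$. We use the standard identities
\begin{equation}\label{beta}
\E\ln L=H_m-H_n,\qquad \mathrm{Var}\ln L=\sum_{j=m+1}^nj^{-2}\le\frac1m,\qquad
\E\Big[\frac mL\,h(L)\Big]=n\,\E h(V).
\end{equation}
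A prime on a quantity that depends on $m$ means that $m$ is replaced by $m'$.

\section{Analysis of $\mu(m,n)$}\label{secmain}

In this section all implied constants are absolute. We fix a level $k\ge0$ and write
\[
p:=2^{-k},\qquad \Lambda:=H_n+\ln p,\qquad \cG:=\{p,2p,\dots,1-p\},\qquad
b_l(g):=\binom nl g^l(1-g)^{n-l},
\]
with $\cG$ empty if $k=0$. We also put
\[
q:=p/L,\qquad y:=\fr{L/p},\qquad J:=L/p-y=\#\{g\in\cG:g<L\}.
\]

\subsection{Exact Computation of $\mu(m,n)$}

For $N\ge1$ and $0<x\le1$, define
\begin{gather*}
e_0(N,x):=\int_x^1\frac{(1-u)^N}{u}\,du,\qquad
e_1(N,x):=\int_x^1\frac{(1-u)^N}{u^2}\,du,\\
e_2(N,x):=e_0(N,x)-x\,e_1(N,x)=\int_x^1e_1(N,u)\,du .
\end{gather*}
A term with the factor $J$ is read as $0$ when $J=0$.

\begin{lemma}\label{exact}
Let $Q_k:=2np\,\E w(V/p)+2\,\E\eta(L/p)$. For all $k\ge0$ and $1\le m\le n$,
\[
T_k=Q_k+Q_k'+4-8\Lambda
+2(-\Delta_1+\Delta_2+\Delta_2'-\Delta_3-\Delta_3'+\Delta_4),
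\]
where
\begin{align*}
\Delta_1&:=(\Lambda+1)\sum_{g\in\cG}[b_{m-1}(g)+b_m(g)],\\
\Delta_2&:=\mathrm{Cov}(J,\ln L),\\
\Delta_3&:=\E\Big[e_0(m,yq)+q\sum_{j=1}^Je_1(m,(y+j)q)\Big],\\
\Delta_4&:=p^{-1}e_2(n,p)-\E[Je_2(m,q)]-\E[J'e_2(m',q')].
\end{align*}
\end{lemma}

\begin{proof}
We first recall two kernels from \cite{fj} and \cite{fn}. Let
$f_N(x):=x^{-2}[(1-x)^N-1+Nx]$. Then $f_1=0$, and for $N\ge2$
\[
f_N(x)=N(N-1)\int_0^1v(1-x+xv)^{N-2}\,dv=N(N-1)\,\E\frac1{2+\Bin(N-2,x)} .
\]
Take $N$ independent uniform points, and condition two of them to be at $s<t$.
Their ranks $i<j$ satisfy $j-i-1\sim\Bin(N-2,t-s)$ and $j-2\sim\Bin(N-2,t)$. So the
pairs have intensity $f_N(t-s)$ when weighted by $1/(j-i+1)$, and intensity $f_N(t)$
when weighted by $1/j$. Put $\Phi_N(x):=\int_0^xf_N$ and
$\Psi_N(x):=\int_0^x\Phi_N$. The mean total weights of the pairs inside an interval
$(a,b)$ are then, respectively,
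\begin{equation}\label{weights}
\Psi_N(b-a)\qquad\text{and}\qquad(b-a)\Phi_N(b)-\Psi_N(b)+\Psi_N(a).
\end{equation}
The case $(a,b)=(0,1)$ gives $\Psi_N(1)=(N+1)H_N-2N$ and
$\Phi_N(1)-\Psi_N(1)=N-H_N$. Integrating $f_N$ from $1$, we obtain
\begin{align}
\Phi_N(x)&=N(H_{N-1}-1+\ln x)+x^{-1}-e_1(N,x),\label{Phi}\\
\Psi_N(x)&=Nx(H_{N-1}-2+\ln x)+H_N+\ln x+1+e_2(N,x),\label{Psi}\\
x\Phi_N(x)-\Psi_N(x)&=Nx-H_N-\ln x-e_0(N,x).\label{PhiPsi}
\end{align}

Next we use a variant of a three-term splitting that appears in the random-rank
analysis of \cite{fn}:
\[
\frac1{D_{ij}}=\frac1{j-i+1}
-\one\{j\le m\}\Big[\frac1{j-i+1}-\frac1{m-i+1}\Big]
-\one\{i\ge m\}\Big[\frac1{j-i+1}-\frac1{j-m+1}\Big].
\]
Take $L=U_{(m+1)}$. Sum the first bracket over the pairs $i<j\le m$ lying in one
cell, and let $R$ be the conditional mean of this sum given $L$. Since $\cP_k$ is
symmetric about $1/2$,
\begin{equation}\label{three}
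\tfrac12T_k=p^{-1}\Psi_n(p)-\E R-\E R' .
\end{equation}

Given $L$, the $m$ smallest keys form a uniform sample from $(0,L)$. The map
$u\mapsto1-u/L$ sends rank $i$ to rank $m-i+1$. It sends the cells, cut off at $L$,
to $(0,yq)$ and to $((y+j-1)q,(y+j)q)$ for $1\le j\le J$; note that $(y+J)q=1$. We
sum \eqref{weights} over these intervals. The terms $\Psi_m$ in the second weight
telescope, and so
\[
R=J\Psi_m(q)-q\sum_{j=1}^J\Phi_m((y+j)q)-[\,yq\,\Phi_m(yq)-\Psi_m(yq)\,]+\Psi_m(1).
\]
Substitution of \eqref{Phi}--\eqref{PhiPsi} gives, with $z:=1/q=L/p$,
\begin{align*}
R&=(m+2)H_m-3m+\ln(yq)+J(H_m+\ln q+1)
-\sum_{j=1}^J\Big[mq\ln(y+j)+\frac1{y+j}\Big]+\mathcal E\\
&=(m+2)(H_m-\ln z)-2m-mq\,w(z)-\eta(z)+J(H_m-\ln z+1)+\mathcal E,
\end{align*}
where $\mathcal E$ collects the terms $e_0,e_1,e_2$ and has mean
$\Delta_3+\E[Je_2(m,q)]$. By \eqref{beta}, $\E(H_m-\ln z)=\Lambda$ and
$\E[mq\,w(z)]=np\,\E w(V/p)$. Therefore
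\[
\E R=(m+2)\Lambda-2m-\tfrac12Q_k+(\Lambda+1)\E J-\Delta_2+\Delta_3+\E[Je_2(m,q)].
\]
By \eqref{Psi},
\[
p^{-1}\Psi_n(p)=n\Lambda-2n-1+p^{-1}(\Lambda+1)+p^{-1}e_2(n,p).
\]
By the symmetry of $\cG$,
\begin{align*}
\E J+\E J'&=\sum_{g\in\cG}\big[\PP\{\Bin(n,g)\le m\}+\PP\{\Bin(n,g)\ge m-1\}\big]\\
&=p^{-1}-1+\sum_{g\in\cG}[b_{m-1}(g)+b_m(g)].
\end{align*}
Inserting the last three displays in \eqref{three} and using $m+m'=n+1$ proves the
lemma.
\end{proof}

For $k=0$ all the $\Delta$'s vanish, and the lemma reduces to \eqref{knuth}.

\subsection{Asymptotic Analysis of $\mu(m,n)$}

The errors decay geometrically as $k$ moves away from $\lg n$ in either direction.

\begin{lemma}\label{err}
\begin{enumerate}
\item[$(i)$] If $np\ge1$, then
$T_k=Q_k+Q_k'+4-8\Lambda+O\big((1+\ln(np))/\sqrt{np}\,\big)$.
\item[$(ii)$] If $np<1$, then $T_k=np\,[\ln(mm')+O(1)]$ and
$2\,\E w(V/p)=\ln\frac m{np}+O(1)$.
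\end{enumerate}
\end{lemma}

We deduce the main theorem first and prove the lemma afterwards.

\begin{proof}[Proof of Theorem \ref{main}]
Let $K:=\lfloor\lg n\rfloor$. The errors in (i) have a bounded sum over $k\le K$. For
$k>K$, part (ii) gives
\[
T_k=2np\,\E w(V/p)+2np\,\E w(V'/p)+O\big(np\,(1+|\ln(np)|)\big),
\]
and these errors also have a bounded sum. Hence
\[
\mu(m,n)=G(m,n)+G(m',n)+\sum_{k=0}^K[4-8(H_n-k\ln2)]+O(1).
\]
To finish, use $H_n=\ln n+\gamma+O(1/n)$ and, with $x=\lg n$,
\begin{equation}\label{tri}
\sum_{0\le k\le x}(x-k)=\tfrac12(x^2+x)+O(1).
\end{equation}
\end{proof}

\begin{proof}[Proof of Lemma \ref{err}]
(i) Every nonnegative unimodal function $f$ on $[0,1]$ satisfies
\begin{equation}\label{uni}
\sum_{g\in\cG}f(g)\le p^{-1}\int_0^1f+\max_{g\in\cG}f(g).
\end{equation}
We have $\int_0^1b_l=1/(n+1)$ and $b_l(g)=O((ng(1-g))^{-1/2})$. Therefore
\begin{equation}\label{binsum}
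\sum_{g\in\cG}b_l(g)=O((np)^{-1/2})\qquad(0\le l\le n).
\end{equation}
Since $0\le\Lambda\le1+\ln(np)$, this bounds $\Delta_1$.

Next, $\Delta_2=\sum_{g\in\cG}f(g)$ with $f(g):=\E[(\ln L-\E\ln L)\one\{L>g\}]$. This
function is nonnegative and unimodal, and
$\int_0^1f=\mathrm{Cov}(L,\ln L)=(n-m)/(n+1)^2$. The inequalities of Cauchy--Schwarz
and Markov give
\[
f(g)^2\le\frac1m\cdot\frac{m+1}{(n+1)g}\le\frac2{np}\qquad(g\in\cG).
\]
So $\Delta_2=O((np)^{-1/2})$ by \eqref{uni}.

We turn to $\Delta_3\ge0$. The functions $e_0$ and $e_1$ decrease in $x$, so for
$J\ge1$
\[
q\sum_{j=1}^Je_1(m,(y+j)q)\le q\,e_1(m,q)+e_2(m,q)=e_0(m,q)\le e_0(m,yq).
\]
Thus $\Delta_3\le2\,\E e_0(m,yq)$. If $m=n$, this bound is $2e_0(n,p)\le2/(np)$.
Suppose that $m<n$. We have $yq=1-Jp/L$ and $e_0(m,1)=0$. For $L>g$ we also have
$e_0(m,1-g/L)=L^{-m}\int_0^gx^m(L-x)^{-1}dx$. Hence
\begin{align*}
\E e_0(m,yq)&\le\sum_{g\in\cG}\E[\one\{L>g\}\,e_0(m,1-g/L)]\\
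&=\sum_{g\in\cG}(n-m)\binom nm\int_g^1\!\!\int_0^g
\frac{x^m(1-t)^{n-m-1}}{t-x}\,dx\,dt .
\end{align*}
Now use $t-x\ge2\sqrt{(t-g)(g-x)}$ and
$\int_0^1(1-v)^{r-1}v^{-1/2}dv\le2/\sqrt r$ for $r\ge1$. The term indexed by $g$ is
then at most
\[
2\binom nm\sqrt{\frac{n-m}{m+1}}\;g^{m+1/2}(1-g)^{n-m-1/2}
=2\sqrt{b_m(g)b_{m+1}(g)}\le b_m(g)+b_{m+1}(g).
\]
So $\Delta_3=O((np)^{-1/2})$ by \eqref{binsum}.

The three terms of $\Delta_4$ can each be of order $n$, but they nearly cancel. For
$L>p$,
\[
e_2(m,q)=\int_p^L\frac{v-p}{v^2}\Big(1-\frac vL\Big)^m dv .
\]
A linear change of variable in the density of $L$ shows that, for bounded $h$,
\[
\E[h(L)(1-v/L)^m\one\{L>v\}]=(1-v)^n\,\E h(v+(1-v)L);
\]
this is trivially true for $m=n$ as well. Take $h(x):=\lceil x/p\rceil-1$, so that
$J=h(L)$. Then
\[
\Delta_4=\int_p^1\frac{v-p}{v^2}(1-v)^n
\Big[\frac1p-\E h(v+(1-v)L)-\E h(v+(1-v)L')\Big]dv .
\]
Here $|h(x)-x/p|\le1$ and $\E L+\E L'=1+2/(n+1)$. The bracket is therefore at most
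$v/p+2/(np)+2\le5v/p$ in absolute value. Thus $|\Delta_4|\le5/(np)$, and (i) follows
from Lemma~\ref{exact}.

(ii) We have $0\le1/r_i-1/D_{ij}\le(j-i)/r_i^2$ and
\[
\PP\{U_{(j)}-U_{(i)}\le p\}=\PP\{U_{(j-i)}\le p\}\le(np)^{j-i}/(j-i)!\,.
\]
So replacing $D_{ij}$ by $r_i$ in \eqref{T} changes $T_k$ by $O(np)$. Let $\bar s$ be
the right endpoint of the cell containing $s$. Then
\[
T_k=2n(n-1)\int_0^1(\bar s-s)\,h(s)\,ds+O(np),\qquad
h(s):=\E\big[1/r_{1+\Bin(n-2,s)}\big].
\]
The total variation of the Bernstein polynomial $h$ is at most that of its
coefficients, hence at most $2$. The function $\bar s-s-p/2$ has a primitive that is
$O(p^2)$ and vanishes at $0$ and $1$. Integration by parts gives
\[
T_k=n(n-1)p\int_0^1h+O(np)=np\sum_{i=1}^{n-1}\frac1{r_i}+O(np),
\]
which is the first assertion. For the second, $2w(z)=\ln(1+z)+O(1)$ by \eqref{split}
and \eqref{S}, while Jensen's inequality gives
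\[
H_{m-1}-H_{n-1}-\ln p=\E\ln(V/p)\le\E\ln(1+V/p)\le\ln\Big(1+\frac m{np}\Big).
\qedhere
\]
\end{proof}

\section{Analysis of Fixed Ranks, Quantiles, and the Median}\label{secexpl}

The three subsections prove the three parts of Theorem~\ref{expl}. Implied constants
may now depend on the fixed $m$ or $\alpha$, and $n$ is large. As before,
$K=\lfloor\lg n\rfloor$ and $p=2^{-k}$.

\subsection{Asymptotic Analysis for Fixed $m$}

Let $X$ be any of $V$, $L$, $1-V'$, and $1-L'$. Then $X$ is either identically $0$ or
has a density that is $O(ne^{-nx/2})$. Let $k\le K$. Cutting $(p/2,1)$ into intervals
of length $p/2$, we find
\begin{equation}\label{tail}
\E\big[\one\{X>p/2\}\,(X/p+|\ln\fr{\pm X/p}|)\big]
=O\Big(\sum_{j\ge1}jnp\,e^{-jnp/4}\Big)=O\Big(\frac1{np}\Big).
\end{equation}

For all $z>0$ we have $w(z)=z-z\ln z+O(z^2)$. The function $\eta(z)+2\ln z$ vanishes
for $z\le1$ and is $O(z+|\ln\fr z|)$ for $z>1$. So \eqref{beta} and \eqref{tail} give
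\[
\tfrac12Q_k=m(1+\Lambda-H_m)+2(\Lambda-H_m)+O(1/(np)).
\]
Since $\psi(2)=1-\gamma$, it follows from \eqref{split} and \eqref{S} that
\begin{align*}
w(p^{-1}-\xi)&=w(p^{-1})+(1-\gamma)\xi+O(p\xi+\xi^2)&&(0\le\xi\le p^{-1}),\\
\eta(p^{-1}-\xi)&=\gamma-1+O(p+\xi)&&(0\le\xi\le\tfrac12).
\end{align*}
Using $\E(1-V')=(m-1)/n$, \eqref{etabd}, and \eqref{tail}, we obtain
\[
\tfrac12Q_k'=np\,w(p^{-1})+(1-\gamma)(m-2)+O(p+1/(np)).
\]
Consequently
\[
Q_k+Q_k'+4-8\Lambda=2np\,w(p^{-1})+2(m-2)\ln(np)+4m-2(m+2)H_m+O(p+1/(np)).
\]
For $k>K$, Lemma~\ref{err}(ii) gives $T_k=2np\,w(p^{-1})+O(np(1+|\ln(np)|))$. We sum
over all $k$, using Lemma~\ref{err}(i) and \eqref{tri}. This proves part (i) with
slope $\omega(1)$, which equals $c$ by \eqref{FN}. \qed

\subsection{Asymptotic Analysis for a Fixed Quantile}

We need the following local estimate, whose routine proof is in the Appendix. Let
$\phi_0$ be the standard normal density.

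\begin{lemma}\label{local}
Let $a=\alpha n+O(1)$ and $b=(1-\alpha)n+O(1)$. The density of
$(B_{a,b}-\alpha)/\sigma$ is unimodal and is $O(e^{-\epsilon z^2})$ for some
$\epsilon=\epsilon(\alpha)>0$. For $|z|\le\ln n$ it equals
$\phi_0(z)[1+O((1+|z|^3)/\sqrt n)]$. If $\alpha=1/2$, then in the same range it equals
\[
\phi_0(z)\big[1+(a-b)z/\sqrt n+O((1+z^4)/n)\big].
\]
\end{lemma}

Write $\omega=A+\Theta$, where
\[
A(x):=2\sum_{k\ge0}2^{-k}S(2^kx),\qquad \Theta(x):=2\sum_{k\ge0}2^{-k}\theta(2^kx).
\]
Then $\Theta(x)+\Theta(1-x)=\tau(x)$. By \eqref{S}, $A$ is bounded on $[0,1]$ and has
two bounded derivatives away from $0$. Since $\E V=\alpha+O(1/n)$ and
$\mathrm{Var}\,V=O(1/n)$, and likewise for $V'$,
\begin{equation}\label{smooth}
n\,\E A(V)+n\,\E A(V')=n\,[\rho(\alpha)-\tau(\alpha)]+O(1).
\end{equation}
Because $\theta$ is bounded and Lipschitz, we have for all $x$ and $z$
\begin{equation}\label{mod}
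\Theta(x+\sigma z)-\Theta(x)=O(\sigma(1+|z|)\log n).
\end{equation}
Lemma~\ref{local} and \eqref{mod} yield
\[
n\,\E\Theta(V)=n\,\E\Theta(\alpha+\sigma Z)+O(\log n),\qquad
n\,\E\Theta(V')=n\,\E\Theta(1-\alpha-\sigma Z)+O(\log n).
\]
The density of $L$ is at most $n$, and hence so is that of $\fr{2^kL}$. By
\eqref{etabd}, $\E\eta(2^kL)=O(\log n)$, and the same holds for $L'$. Now
\eqref{quant} follows from Theorem~\ref{main}.

It remains to express the middle term of \eqref{quant} through the digits of
$\alpha$. For $u\ge0$ let $\kappa(u):=\E|u+Z|-u$. This function is positive, decreases
from $\kappa(0)=\sqrt{2/\pi}$, and is at most $1/u$. The function $\varphi(x)-|x|$ is
Lipschitz on the line, and on $(-1,1)$ it has a bounded second derivative. So for
$|x|\le1/2$ and $0<h\le1$,
\[
\E\varphi(x+hZ)-\varphi(x)=h\,\kappa(|x|/h)+O(h^2).
\]
Let $M:=\lg(1/\sigma)$, and let $\delta_k$ be the distance from $\alpha$ to
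$2^{-k}\mathbb Z$. Apply the last display with $h=2^k\sigma$ for $k\le M$, and use the
boundedness of $\varphi$ for $k>M$. This gives
\begin{equation}\label{digits}
\mu(m,n)-\rho(\alpha)n=2\sqrt{\alpha(1-\alpha)n}\;[\Sigma_n+O(1)],\qquad
\Sigma_n:=\sum_{0\le k\le M}\kappa(\delta_k/\sigma).
\end{equation}

If $\alpha$ is a dyadic rational, then $\Sigma_n\sim\kappa(0)M$ is unbounded.
Otherwise let $\ell_k$ be the number of consecutive equal digits of $\alpha$ starting
at position $k+1$. Then $2^{-k-\ell_k-1}\le\delta_k\le2^{-k-\ell_k}$. Put
$\ell^*:=\max_{k\le M}\ell_k$. The terms of $\Sigma_n$ with $k\le M-\ell^*$ are
dominated by a geometric series, so
\[
\Sigma_n\le\kappa(0)\,\ell^*+O(1).
\]
Conversely, fix $t>0$. For each large $k$ we can choose $n$ with
$k+\ell_k-t-1\le M\le k+\ell_k-t$. Every $j\ge k$ then has
$\delta_j\le\delta_k\le2^{-t}\sigma$, so
\[
\Sigma_n\ge(\ell_k-t-1)\,\kappa(2^{-t}).
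\]
Thus $\Sigma_n$ is bounded if and only if $\ell_k$ is. For almost every $\alpha$ we
have $\limsup_k\ell_k/\lg k=1$; see \cite[Section~4]{b}. For such $\alpha$ the two
bounds, with $t\to\infty$, give $\limsup_n\Sigma_n/\lg M=\kappa(0)$. Since
$\lg M\sim\lg\lg n$, part (ii) follows from \eqref{digits}. \qed

\subsection{Asymptotic Analysis for the Median}

Now $\alpha=1/2$ and $\sigma=1/(2\sqrt n)$. Put $\lambda:=\lg n$, so that
$M=\lambda/2+1$, and let $h_k:=2^k\sigma=2^{k-M}$. The slope is
\[
\rho(\tfrac12)=2\omega(\tfrac12)=4w(\tfrac12)+\omega(1)=2+2\ln2+c .
\]
The values of $a-b$ for $V$ and $V'$ add up to $2$. So the last assertion of
Lemma~\ref{local}, together with \eqref{mod}, gives
\begin{equation}\label{med1}
n\,\E\Theta(V)+n\,\E\Theta(V')=n\,\E\tau(\tfrac12+\sigma Z)
+\sigma^{-1}\E[Z\,\Theta(\tfrac12+\sigma Z)]+O(1).
\end{equation}
We evaluate the two terms on the right, and then the sums involving $\eta$.

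Let $\chi(h):=h^{-1}\E\varphi(hZ)$. Since $\varphi$ is bounded and
$\varphi(x)=|x|+O(x^2)$, we have both $\chi(h)=O(1/h)$ and
$\chi(h)=\sqrt{2/\pi}+O(h)$. The function
$P_0(x):=\sum_{k\ge0}\chi(2^{k-x})-\sqrt{2/\pi}\,x$ is therefore continuous, and
$P_0(x+1)-P_0(x)=O(2^{-x})$. Hence $P(x)=\lim_NP_0(x+N)$ exists, is continuous and
periodic, and equals $P_0(x)+O(2^{-x})$. As $\varphi$ is smooth at $1/2$, the term
$k=0$ of $\tau$ contributes only $O(1)$ to the left side below, and
\begin{align}
n\,[\E\tau(\tfrac12+\sigma Z)-\tau(\tfrac12)]
&=\sqrt n\sum_{k\ge1}\chi(h_k)+O(1)\notag\\
&=\frac{\sqrt n\,\lambda}{\sqrt{2\pi}}+\sqrt n\,P(\lambda/2)+O(1).\label{med2}
\end{align}

We have $\theta(x)=\gamma x+O(x^2)$ for $x\ge0$ and $\theta(x)=(\gamma-1)x+O(x^2)$ for
$x\le0$. So $h^{-1}\E[Z\theta(hZ)]$ is both $\gamma-\frac12+O(h)$ and $O(1/h)$. The
term $k=0$ again contributes $O(1)$, and
\begin{equation}\label{med3}
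\sigma^{-1}\E[Z\,\Theta(\tfrac12+\sigma Z)]=(2\gamma-1)M+O(1)
=(\gamma-\tfrac12)\lambda+O(1).
\end{equation}

Finally, consider $\eta=S'+\eta_0$. By \eqref{S},
$\sum_k\E S'(2^kL)\le2\,\E L^{-1}=O(1)$. Also $\E\eta_0(L)=O(1)$. For $k\ge1$ we have
$\eta_0(2^kL)=\eta_0(h_kZ_n)$, where $Z_n:=(L-\frac12)/\sigma$.

If $k>M$, we integrate by parts. The function $\eta_0-1$ has a bounded primitive, and
the density of $h_kZ_n$ has total variation $O(1/h_k)$. Hence
\[
\E\eta_0(h_kZ_n)=1+O(1/h_k).
\]
If $1\le k\le M$, we compare $\eta_0(x)$ with the function equal to $\gamma-\ln x$ for
$x>0$ and to $\gamma-1$ for $x\le0$. The difference is $O(|x|)$ for $|x|\le1/2$. The
range $|x|>1/2$ contributes $O(h_k)$, by the Gaussian bound in Lemma~\ref{local} and
the local integrability of $\eta_0$. Since $\E\ln|Z|=-(\gamma+\ln2)/2$,
Lemma~\ref{local} gives
\[
\E\eta_0(h_kZ_n)=\gamma-\frac12+\frac{\gamma+\ln2}4+\frac{\ln2}2(M-k)
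+O\Big(h_k+\frac{\log n}{\sqrt n}\Big).
\]
Each of the two ranges contains $\lambda/2+O(1)$ values of $k\le K$, and
$\sum_{1\le k\le M}(M-k)=\lambda^2/8+\lambda/4+O(1)$ by \eqref{tri}. The same
computation applies to $L'$. Therefore
\begin{equation}\label{med4}
2\sum_{k=0}^K[\E\eta(2^kL)+\E\eta(2^kL')]
=\frac{\ln2}4\lambda^2+\Big(\frac{5\gamma}2+1+\ln2\Big)\lambda+O(1).
\end{equation}

The logarithmic terms displayed in Theorem~\ref{main} equal
$-4(\ln2)\lambda^2+(4-8\gamma-4\ln2)\lambda$. Adding \eqref{med3} and \eqref{med4} to
them gives
\[
-\tfrac{15}4(\ln2)\lambda^2+\big[\tfrac92(1-\gamma)-3\ln2\big]\lambda .
\]
With \eqref{smooth}, \eqref{med1}, and \eqref{med2}, this proves part (iii). \qed

\section{Analysis for General Sources}\label{secgen}

Theorem~\ref{gen} rests on estimates that hold for every partition.

\begin{lemma}\label{part}
Let all cells of $\cP$ have length at most $\pi_*\le1$, and let $|m-\alpha n|\le1$.
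With absolute implied constants,
\begin{enumerate}
\item[$(i)$] both $T(\cP)$ and $n\rho(\cP,\alpha)$ are $O(n\pi_*\ln(e/\pi_*))$;
\item[$(ii)$] $T(\cP)=n\rho(\cP,\alpha)+O(\sqrt n)$.
\end{enumerate}
\end{lemma}

We first record an identity. The cells divide the ranks into blocks of consecutive
integers. Let $D_i$ be the size of the smallest interval of integers that contains $m$
and the block of $i$. Let the block of $m$ be $\{m-x+1,\dots,m+y-1\}$. For each block
$\mathcal B$,
\begin{equation}\label{block}
\sum_{\substack{i<j\\ i,j\in\mathcal B}}\frac1{D_{ij}}
=\sum_{i\in\mathcal B}(H_{D_i}-H_{r_i})
+\one\{m\in\mathcal B\}\,(1+H_{x+y-1}-H_x-H_y).
\end{equation}
If $m\notin\mathcal B$, this follows by summing over the index farther from $m$. If
$m\in\mathcal B$, it follows from \eqref{knuth} and $\sum_{r\le x}H_r=(x+1)H_x-x$. The
last term of \eqref{block} is nonpositive and $O(\log n)$.

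\begin{proof}[Proof of Theorem \ref{gen}]
The inequality follows by summing Lemma~\ref{part} over the levels. For the two
special cases, split the sum at a large multiple of $\log n$ and at
$(\sqrt n\log n)^{1/\beta}$, respectively.

For the lower bound we construct a source with three symbols. Let $I_k$ be the
interval with center $1/2$ and length $p_k:=(k+1)^{-\beta}$. To pass from $\cP_k$ to
$\cP_{k+1}$, divide $I_k$ into $I_{k+1}$ and two side pieces, and divide every other
cell into three equal parts. The cells of $\cP_k$ other than $I_k$ then have length
$O(k^{-\beta-1})$. Take $|m-n/2|\le1$.

Let $N$ be the number of keys in $I_k$, and consider their contribution to the sum in
\eqref{T}. If $U_{(m)}\notin I_k$, it is at most $2N$, as one sees by summing first
over the index nearer to $m$. If $U_{(m)}\in I_k$, then by \eqref{block} it is at most
$2\sum_i\ln(N/r_i)\le(2+2\ln2)N$; here we used
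$\sum_i\ln r_i\ge\int_{-N/2}^{N/2}\ln|u|\,du$. On the other hand, $I_k$ contributes
exactly $(2+2\ln2)p_k$ to $\rho(\cP_k,\frac12)$. To bound the contribution of the other
cells to $T_k$, subdivide $I_k$ finely and apply Lemma~\ref{part}(i). Thus
\[
n\rho(\cP_k,\tfrac12)-T_k\ge2\ln2\;\E[N\one\{U_{(m)}\notin I_k\}]
-O(nk^{-\beta-1}\log(k+1)).
\]
The expectation is at least $np_k\,\PP\{\Bin(n-1,(1-p_k)/2)\ge m\}$. By the central
limit theorem, this is $\Omega(np_k)$ uniformly over the levels with
$p_k\le n^{-1/2}$. Use the last display for $k>k_1:=n^{1/(2\beta+2)}$ and
Lemma~\ref{part}(ii) for $k\le k_1$. Since $nk_1^{-\beta}=\sqrt n\,k_1$,
\[
n\rho(\tfrac12)-\mu(m,n)\ge\Omega\Big(n\sum_{k:\,p_k\le n^{-1/2}}p_k\Big)
-O(\sqrt n\,k_1\log n)=\Omega(n^{(\beta+1)/(2\beta)}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{part}]
(i) The difference $D_i-r_i$ is at most the number of other keys within $\pi_*$ of
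$U_{(i)}$. The mean of this number is at most
$2\sum_r\PP\{U_{(r)}\le\pi_*\}=2n\pi_*$. By \eqref{block} and Jensen's inequality,
\[
T(\cP)\le2\sum_i\E\ln\frac{D_i}{r_i}\le4\sum_{r=1}^n\ln\Big(1+\frac{2n\pi_*}r\Big)
\le4n\int_0^1\ln\Big(1+\frac{2\pi_*}v\Big)dv .
\]
The last expression is $O(n\pi_*\ln(e/\pi_*))$. It also bounds $n\rho(\cP,\alpha)$, by
\eqref{rho} and $d(u)\le|u-\alpha|+\pi_*$.

(ii) We have $D_i\ge r_i$ and $H_r=\ln r+\gamma+O(1/r)$. By Stirling's formula,
$\sum_i\ln(r_i/n)=n\int_0^1\ln|u-\alpha|\,du+O(\log n)$. So \eqref{block} and
\eqref{rho} give
\begin{equation}\label{diff}
\frac{T(\cP)-n\rho(\cP,\alpha)}{2n}
=\frac1n\,\E\sum_i\ln\frac{D_i}n-\int_0^1\ln d(u)\,du+O\Big(\frac{\log n}n\Big).
\end{equation}
Put $\varepsilon:=n^{-1/2}$ and $F(x):=\ln(x\vee\varepsilon)$. Since $D_i\ge r_i$ and
$d(u)\ge|u-\alpha|$, replacing $\ln$ by $F$ in the sum and in the integral changes
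\eqref{diff} by $O(\varepsilon)$. By exchangeability of the keys, it suffices to prove
\begin{equation}\label{goal}
\int_0^1|\E F(X_u)-F(d(u))|\,du=O(\varepsilon).
\end{equation}
Here $X_u$ is the value of $D_i/n$ for a key placed at $u$. If $u$ lies in the cell
$(a,b)$ and $N_g$ counts the other $n-1$ keys below $g$, then
\[
nX_u=(N_b+1-m)^++(m-N_a-1)^++1 .
\]

Each $N_g/n$ has mean $g+O(\varepsilon^2)$ and variance at most $\varepsilon^2$. If
$\xi$ has mean $0$ and variance at most $\varepsilon^2$, then
\[
0\le\E(x+\xi)^+-x^+\le\E(|\xi|-|x|)^+\le\zeta(x):=\min\{\varepsilon,\varepsilon^2/|x|\}.
\]
Note that $\zeta\ge\varepsilon^2$ on $[-1,1]$. Writing $d=d(u)$, we deduce
\[
\E(X_u-d)^2=O(\varepsilon^2),\qquad \E X_u-d=O(\zeta(a-\alpha)+\zeta(b-\alpha)).
\]

The set where $d\le2\varepsilon$ has measure at most $4\varepsilon$. On it the
integrand of \eqref{goal} is $O(1)$, because $F$ has Lipschitz constant
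$1/\varepsilon$. Suppose that $d>2\varepsilon$. Treating $x\ge d/2$ and $x<d/2$
separately, we get
\[
F(x)-F(d)=\frac{x-d}d+O\Big(\frac{(x-d)^2}{d^2}\ln\frac d\varepsilon\Big)
\qquad(x\ge0).
\]
At $x=X_u$ the remainder has mean $O((\varepsilon/d)^{3/2})$. Its integral is
$O(\varepsilon)$, since $d\ge\max\{2\varepsilon,|u-\alpha|\}$. The linear term
contributes at most a constant times
\[
\sum_{(a,b):\ d>2\varepsilon}\frac{b-a}d\,[\zeta(a-\alpha)+\zeta(b-\alpha)].
\]
Always $(b-a)/d\le1$. At most two cells in this sum are at distance less than
$\varepsilon$ from $\alpha$, and they contribute $O(\varepsilon)$. For $j\ge0$,
consider the cells on one side of $\alpha$ whose distance from $\alpha$ lies in
$[2^j\varepsilon,2^{j+1}\varepsilon)$. After removing at most one of them, their total
length is at most $2^j\varepsilon$. So their ratios $(b-a)/d$ sum to at most $2$, and
they contribute at most $4\cdot2^{-j}\varepsilon$. Summing over $j$ proves
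\eqref{goal}.
\end{proof}

\section{Discussion}

For key comparisons, \eqref{knuth} shows that the mean at a fixed quantile differs
from its linear term by $O(\log n)$. Bit comparisons behave differently. The target
key fluctuates on the scale $n^{-1/2}$, and on that scale every nearby dyadic point
contributes a corner to $\rho$. The random position of the target also enters the
centering used by Ischebeck and Neininger \cite{in} for the fluctuations of the number
of key comparisons.

Theorem~\ref{main} also contains the case of a random rank. The densities of
$B_{m,n-m}$ for $1\le m<n$ add up to $n-1$, and those of $B_{m+1,n-m}$ for $0\le m<n$
add up to $n$. Moreover $\int_0^1\eta(2^kx)\,dx=1+2^{-k}S(2^k)$. Hence
\[
\frac1n\sum_{m=1}^n\mu(m,n)=n\int_0^1\rho-\frac4{\ln2}(\ln n)^2
+\Big(\frac{8(1-\gamma)}{\ln2}-4\Big)\ln n+O(1),
\]
where $\int_0^1\rho\doteq8.20731$. This agrees with the June 2007 version of \cite{fn}
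except for the term $-(8\gamma/\ln2)\ln n$. That term is missing there, although it
arises from the $H_{n-1}^2$ in their exact expression for $F_5(n)$.

On the basis of computations for small $n$, Fill and Nakama conjectured that
$\mu(m,n)$ increases in $m$ up to the median, and that it increases in $n$ for each
fixed $m$. Both statements are false, and the linear term in \eqref{VCFF} is enough to
show this. From $\varphi(x)=|x|+O(x^2)$ we get
\[
\rho(\tfrac12+h)-\rho(\tfrac12)=2|h|\lg(1/|h|)+O(|h|).
\]
For a small fixed $h>0$, therefore, $\rho(\frac12-h)>\rho(\frac12)$ and
$\rho(\frac12+h)/(\frac12+h)>2\rho(\frac12)$. The first inequality gives
$\mu(\lfloor(\frac12-h)n\rfloor,n)>\mu(\lfloor n/2\rfloor,n)$ for large $n$. The second
gives $\mu(m,\lfloor m/(\frac12+h)\rfloor)>\mu(m,2m)$ for large $m$.

Our bounded remainder relies on all the cells of a level having the same length. We
have not obtained a counterpart of Theorem~\ref{main} for biased bits. Nor do we know
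whether the factor $(\log n)^{1/\beta}$ in Theorem~\ref{gen} is needed.

\section{Appendix}

We prove Lemma~\ref{local}. Up to an additive constant, the logarithm of the density
of $B_{a,b}$ is $f(x):=(a-1)\ln x+(b-1)\ln(1-x)$. We have $f'(\alpha)=O(1)$ and
$f''(\alpha)=-\sigma^{-2}+O(1)$. The third and fourth derivatives are $O(n)$ near
$\alpha$. For $|z|\le\ln n$, Taylor's formula gives
\[
f(\alpha+\sigma z)-f(\alpha)=-z^2/2+O((1+|z|^3)/\sqrt n).
\]
If $\alpha=1/2$, then $f'(\alpha)=2(a-b)$ and $f'''(\alpha)=O(1)$, so the right side
can be replaced by $-z^2/2+(a-b)z/\sqrt n+O((1+z^4)/n)$. On all of $(0,1)$ we have
$f''\le-(a+b-2)$. This gives unimodality, and it shows that
$\exp[f(\alpha+\sigma z)-f(\alpha)]=O(e^{-\epsilon z^2})$. The integral of this
exponential over $z$ is therefore $\sqrt{2\pi}\,[1+O(n^{-1/2})]$. When $\alpha=1/2$ it
is $\sqrt{2\pi}\,[1+O(1/n)]$, because the odd term integrates to zero. Dividing by the
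integral completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{b} P.~Billingsley. \emph{Probability and Measure}, third edition. Wiley, 1995.

\bibitem{cfnv} J.~Cl\'ement, J.~A. Fill, T.~H. Nguyen Thi, and B.~Vall\'ee. Towards a
realistic analysis of the QuickSelect algorithm. \emph{Theory Comput. Syst.}
58:528--578, 2016.

\bibitem{fj} J.~A. Fill and S.~Janson. The number of bit comparisons used by
Quicksort: an average-case analysis. \emph{Electron. J. Probab.} 17, no.~43, 2012.
Preliminary version in SODA 2004.

\bibitem{fm} J.~A. Fill and J.~Matterer. Convergence of the QuickVal residual.
arXiv:2412.12599.

\bibitem{fn} J.~A. Fill and T.~Nakama. Analysis of the expected number of bit
comparisons required by Quickselect. arXiv:0706.2437, 2007; \emph{Algorithmica}
58:730--769, 2010.

\bibitem{fn2} J.~A. Fill and T.~Nakama. Distributional convergence for the number of
symbol comparisons used by QuickSelect. \emph{Adv. in Appl. Probab.} 45:425--450, 2013.

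\bibitem{gp} P.~J. Grabner and H.~Prodinger. On a constant arising in the analysis of
bit comparisons in Quickselect. \emph{Quaest. Math.} 31:303--306, 2008.

\bibitem{h} C.~A.~R. Hoare. Algorithm 65: Find. \emph{Comm. ACM} 4:321--322, 1961.

\bibitem{in} J.~Ischebeck and R.~Neininger. On fine fluctuations of the complexity of
the QuickSelect algorithm. arXiv:2403.07685.

\bibitem{k} D.~E. Knuth. Mathematical analysis of algorithms. In \emph{Information
Processing 71}, pages 19--27. North-Holland, 1972.

\bibitem{vcff} B.~Vall\'ee, J.~Cl\'ement, J.~A. Fill, and P.~Flajolet. The number of
symbol comparisons in QuickSort and QuickSelect. In \emph{ICALP 2009}, Lecture Notes in
Comput. Sci. 5555, pages 750--763. Springer, 2009.
\end{thebibliography}

\end{document}
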